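\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{Separation of Variables for Dolbeault--Dirac Operators on Irreducible Quantum Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bu}{\bar{\mathfrak{u}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ot}{\otimes}
\newcommand{\hR}{\hat{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sm}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\ad}{ad}
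\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\maketitle

\begin{abstract}
The Dolbeault operator of an irreducible quantum flag manifold of complex dimension $n$ is split into $n$ partial differentials whose Laplacians commute. It follows that, for every invariant inner product and every twist by a line bundle, the Dolbeault--Dirac operator is an orthogonal sum of signed adjacency matrices of weighted cubes, on subspaces that do not depend on the inner product. For all quantum quadrics and all quantum Grassmannians of 2-planes, this yields the complete spectrum with multiplicities, for every invariant inner product. An example shows that rational formulas of this kind do not exist in general.
\end{abstract}

\section{Introduction}

The irreducible quantum flag manifolds deform the compact Hermitian symmetric spaces, and they are the main testing ground for relating quantum groups to spectral triples. Heckenberger and Kolb equipped each of them with a Dolbeault complex of classical dimension \cite{HK1,HK2}. Following the work of D\k{a}browski and Sitarz on the Podle\'s sphere \cite{DS}, Dirac operators for this complex were constructed by Kr\"ahmer \cite{Kr}, by Kr\"ahmer and Tucker-Simmons \cite{KTS}, and by Das, \'O Buachalla and Somberg \cite{DOS2}.

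Their spectra have been much harder to obtain. The quantum projective spaces were treated in \cite{DD,DOS1}. Matassa proved a Parthasarathy formula on the rank two Lagrangian Grassmannian, for a particular inner product and up to terms in the Levi factor \cite{Ma}. Viewing this space as the three-dimensional quadric, D\'iaz Garc\'ia, \'O Buachalla and Wagner \cite{DOW} computed all eigenvalues and multiplicities for every invariant inner product, and obtained an equivariant, even, $0^+$-summable spectral triple. On higher quadrics, D\'iaz Garc\'ia studied the Laplacian on functions \cite{Di}.

For projective spaces and for the example of \cite{DOW}, the fibre of the $(0,k)$-forms is irreducible. A change of inner product then only rescales $\db$ in each degree, and $D=\db+\db^\dagger$ is a sum of $2\times2$ blocks off its kernel. In general the fibre has one irreducible summand for each Schubert cell, and the inner product has one free parameter for each summand. The Laplacian mixes the summands, and its eigenvectors move with the parameters.

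In this paper we show that a block decomposition independent of the inner product nevertheless exists on every irreducible quantum flag manifold, including the two exceptional ones. We write $\db=\sum_\beta\db_\beta$, with one term for each root $\beta$ of the nilradical, and find an inner product for which
$$
\db_\beta\db_\gamma+\db_\gamma\db_\beta=0,\qquad
\db_\beta\db_\gamma^\dagger+\db_\gamma^\dagger\db_\beta=0\quad(\beta\neq\gamma).
$$
The forms therefore split into fermionic Fock spaces, which we call cubes. The dimension of a cube is at most the rank of the symmetric space. For any other invariant inner product, $D$ still preserves each cube, and its matrix there is explicit in the joint eigenvalues $\delta_\beta$ of the partial Laplacians.

In the classical types, Casimir elements impose linear equations on the $\delta_\beta$. For quadrics and for Grassmannians of 2-planes these equations determine the $\delta_\beta$. The full statement of \cite{DOW}, with all eigenvalues and multiplicities for all invariant inner products, thus extends to both families and to all line bundles. On the remaining spaces we do not compute every $\delta_\beta$. We show that on the ten-dimensional spinor variety they are not all rational functions of $q$. Compactness of the resolvent is proved here in the classical types only.

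The $\db_\beta$ are $q$-analogues of the generalized gradients of Stein and Weiss \cite{SW}. Comparing $D^2$ with a central element, and adjusting the inner product for this purpose, follows \cite{DD,Ma}. The idea that central elements act through a chain homotopy goes back to Casselman and Osborne \cite{CO}; see also \cite{HP}. In the classical setting, Perlman \cite{Pe} has found a related decomposition into Koszul complexes for weighted pieces of Grothendieck--Cousin complexes.

Section~\ref{pre} fixes notation and proves a commutation rule for the quantum tangent space. Section~\ref{calc} describes the complex and establishes the anticommutation relations. Section~\ref{branch} decomposes the multiplicity spaces into cubes and studies the joint eigenvalues. The Dolbeault--Dirac operator is introduced in Section~\ref{dirac}, where Theorem~\ref{main} collects the main results.

\section{Preliminaries}\label{pre}

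Let $\mathfrak g$ be a complex simple Lie algebra with simple roots $\alpha_i$, Weyl group $W$, and half-sum of positive roots $\rho$. Fix a simple root $\alpha_x$ with coefficient 1 in the highest root. Let $\omega$ be its fundamental weight, and normalize the invariant form by $(\alpha_x,\alpha_x)=2$. The other simple roots define a Levi factor $\mathfrak l$, with Weyl group $W_L$ and longest element $w_L$.

Let $\Phi$ be the set of roots $\beta$ with $(\beta,\omega)=1$, with the usual partial order. An \emph{ideal} is a downward closed subset $I\subset\Phi$. We write $\Add(I)$ for the set of minimal elements of $\Phi\setminus I$, and
$$
I+\beta:=I\cup\{\beta\},\quad I-\beta:=I\setminus\{\beta\},\quad I_\beta:=\{\xi\in\Phi:\xi\le\beta\},\quad \sm{J}:=\textstyle\sum_{\xi\in J}\xi .
$$
By Kostant \cite{Ko}, for each ideal $I$ there is $w\in W$ such that
\begin{equation}\label{kostant}
I=\{\xi\in\Phi:(\xi,w\rho)<0\},\qquad \sm I=\rho-w\rho .
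\end{equation}
Moreover, the $k$-th exterior power of the nilradical is the sum of the irreducible $\mathfrak l$-modules with lowest weights $\sm I$, where $I$ runs over the ideals with $k$ elements.

\begin{lem}\label{roots}
Let $I$ be an ideal, $J\subset\Phi$ any subset, and $\xi,\eta\in\Phi$.

a) If $\sm J=\sm I$, then $J=I$. If $\sm J+\xi=\sm I$, then $\xi\in I$.

b) Distinct $\beta,\gamma\in\Add(I)$ are strongly orthogonal. If $\xi-\eta=\beta-\gamma$, then $\xi=\beta$ and $\eta=\gamma$.
\end{lem}
\begin{proof}
a) By \eqref{kostant}, the function $J\mapsto(\sm J,w\rho)$ attains its minimum only at $I$, and $(\xi,w\rho)>0$ for $\xi\notin I$. Both claims follow.

b) Applying \eqref{kostant} to $I$ and $I+\beta$ gives $|w\rho-\beta|=|\rho|$. Hence $(w\rho,\beta^\vee)=1$, and $w^{-1}\beta$ is simple. The same holds for $\gamma$, so $\beta-\gamma$ is not a root. A sum of two elements of $\Phi$ is never a root. Thus $\beta$ and $\gamma$ are strongly orthogonal, and all inner products in $\Phi$ are non-negative.

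If $\xi-\eta=\beta-\gamma$, then also $(\xi,\eta)=0$, so $|\xi|^2+|\eta|^2=|\beta|^2+|\gamma|^2$. Pairing the equation with $\beta$ and with $\gamma$ gives $(\xi,\beta)\ge|\beta|^2$ and $(\eta,\gamma)\ge|\gamma|^2$. The Cauchy--Schwarz inequality now forces $\xi=\beta$ and $\eta=\gamma$.
\end{proof}

In particular, $|\Add(I)|$ is at most the rank of the symmetric space.

Let $q>1$ and $[a]:=(q^a-q^{-a})/(q-q^{-1})$, and put $\kappa:=(q-q^{-1})^{-1}$. We use the Hopf $*$-algebra $U=U_q(\mathfrak g)$ in the conventions of \cite{Ja,KTS}. It has generators $E_i,F_i$ and $K_\mu$, with $\mu$ in the weight lattice, and for $K_i:=K_{\alpha_i}$,
$$
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\quad \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i,\quad E_i^*=K_iF_i .
$$
The generators $E_iK_i^{-1}$, $K_iF_i$, $K_i^{-1}$, suitably rescaled, give the conventions of \cite{DOW} with parameter $q^{-1}$. Let $L\subset U$ be generated by all $K_\mu$ and by $E_i,F_i$ for $i\ne x$. Finite-dimensional modules are of type 1 and carry invariant inner products. The irreducible $U$-module of highest weight $\lambda$ is denoted by $V(\lambda)$. The braiding of $L$-modules acts on vectors $v,v'$ of weights $\mu,\mu'$ by
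\begin{equation}\label{R}
\hR(v\ot v')=q^{(\mu,\mu')}v'\ot v+\textstyle\sum_i v'_i\ot v_i,\qquad \mathrm{wt}(v_i')>\mu',\quad \mathrm{wt}(v_i)<\mu .
\end{equation}

We grade $L=\bigoplus_jL_j$ by giving $K_\mu$ degree $(\mu,\omega)$ and $E_i,F_i$ degree 0. The adjoint action of $L$ preserves this grading. For $s\in\Z$, let $\C_s$ be the one-dimensional $L$-module of weight $s\omega$. An element of $L_j$ acts on $N\ot\C_s$ by $q^{js}$ times its action on $N$.

The quantum tangent space is $\fu:=\ad(L)E_x$. Let $\cS\subset U$ be the graded algebra it generates. Set $M^0:=\C$, $M^1:=\fu$, and
$$
M^2:=\ker(\fu\ot\fu\to\cS),\qquad M^k:=\textstyle\bigcap_{i+j=k-2}\fu^{\ot i}\ot M^2\ot\fu^{\ot j}.
$$
We use the following known facts. The first two are contained in \cite{Zw} and \cite[Section 3]{KTS}, and the third is a form of the Poincar\'e--Birkhoff--Witt theorem.
\begin{enumerate}
\item[(F1)] The $L$-module $\fu$ is irreducible. Its weights are the elements of $\Phi$, each with multiplicity one, and $E_x$ is a lowest weight vector.
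\item[(F2)] $M^2$ is the sum of the eigenspaces of $\hR$ with negative eigenvalues, and $M^k$ has the character of the classical $k$-th exterior power.
\item[(F3)] The multiplication $\cS^*\ot\cS\ot L\to U$ is bijective, where $\cS^*=\{a^*:a\in\cS\}$.
\end{enumerate}
Choose an orthonormal weight basis $X_\xi$ of $\fu$ with $X_{\alpha_x}=E_x$. Put $Y_\xi:=q^{(2\rho,\xi)}X_\xi^*$, and let $\bu$ be the span of the $Y_\xi$. This $\ad(L)$-module is dual to $\fu$. Since the square of the antipode is conjugation by $K_{2\rho}^{-1}$, both the tensor $\sum_\xi Y_\xi\ot X_\xi$ and the pairing $\mathrm{ev}(X_\xi\ot Y_\eta):=\delta_{\xi\eta}$ are invariant.

\begin{lem}\label{comm}
For $X\in\fu$ and $Y\in\bu$, with $\mathrm m$ denoting multiplication,
$$
XY-\mathrm m\hR(X\ot Y)+\kappa\,\mathrm{ev}(X\ot Y)\in L_2 .
$$
\end{lem}
\begin{proof}
The expression defines an $\ad(L)$-linear map $\fu\ot\bu\to U$. Its domain is generated by $X_{\alpha_x}\ot Y_{\alpha_x}$, the product of a lowest and a highest weight vector. As $Y_{\alpha_x}=q^2K_xF_x$, this generator is mapped to $K_x[E_x,F_x]+\kappa=\kappa K_x^2\in L_2$.
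\end{proof}

For an $L$-module $N$ and a $U$-module $V$, set
$$
\Gamma_V(N):=\Hom_L(N,V)=\Hom_U(U\ot_LN,V),\qquad \langle f,g\rangle:=\Tr_N(K_{2\rho}f^*g).
$$
By an \emph{operator} from $N$ to $N'$ we mean a $U$-linear map $U\ot_LN'\to U\ot_LN$. It induces maps $\Gamma_V(N)\to\Gamma_V(N')$ for all $V$, and we write and compose operators as these induced maps. The basic examples are $\nabla$, from $N$ to $\fu\ot N$, and $\nabla^\dagger$ in the opposite direction:
$$
(\nabla f)(X\ot v):=Xf(v),\qquad (\nabla^\dagger g)(v):=\textstyle\sum_\xi Y_\xi\, g(X_\xi\ot v).
$$
By the definition of $Y_\xi$, they are adjoint to each other.

An operator has \emph{type $(1,1)$} if it maps $1\ot N'$ into $(\bu\fu+\C)\ot N$. By (F3) and duality, it can then be written uniquely as
$$
f\longmapsto\nabla^\dagger\big((\nabla f)\,T\big)+f\,T_0,\qquad T\in\Hom_L(\fu\ot N',\fu\ot N),\quad T_0\in\Hom_L(N',N).
$$
We call $T$ its symbol and $T_0$ its constant term.

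Let $\varphi:N'\to\fu\ot N''$ and $\vartheta:\fu\ot N''\to N$ be $L$-linear. Lemma~\ref{comm} shows that $f\mapsto(\nabla\nabla^\dagger(f\vartheta))\varphi$ has type $(1,1)$. If all modules are tensored with $\C_s$, then its symbol does not change, and its constant term is
\begin{equation}\label{const}
-\kappa\,\vartheta\varphi+q^{2s}T_1,\qquad\text{with $T_1$ independent of $s$.}
\end{equation}

\section{Differential calculus and partial differentials}\label{calc}

Fix $s\in\Z$. By (F2), we have $M^k=\bigoplus_{|I|=k}M_I$, where $M_I$ is irreducible with a lowest weight vector $m_I$ of weight $\sm I$. By Lemma~\ref{roots}, the $M_I$ are pairwise non-isomorphic, and $m_I$ spans its weight space in $M^k$. Put $N^k:=M^k\ot\C_s$ and $N_I:=M_I\ot\C_s$. We identify these with $M^k$ and $M_I$ as vector spaces.

Since $N^{k+1}\subset\fu\ot N^k$, we can define an operator from $N^k$ to $N^{k+1}$ by
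$$
\db f:=(\nabla f)|_{N^{k+1}} .
$$
The definition of $M^2$ gives $\db^2=0$. Let $\cO_q(G)$ be the algebra of matrix coefficients of the $V(\lambda)$, with its left regular action. The irreducible quantum flag manifold is the algebra $B$ of $L$-invariants in $\cO_q(G)$, and
\begin{equation}\label{PW}
\Omega^{(0,k)}_s:=\Hom_L(N^k,\cO_q(G))\cong\textstyle\bigoplus_\lambda V(\lambda)^*\ot\Gamma_{V(\lambda)}(N^k).
\end{equation}
The complex $(\Omega_s^{(0,\bullet)},\db)$ is the anti-holomorphic Heckenberger--Kolb complex twisted by a line bundle \cite{KTS,Ta}. For $s=0$, it is the locally finite dual of the Bernstein--Gelfand--Gelfand resolution used in \cite{HK2,DOW}.

For $\beta\in\Add(I)$, let $\varphi_{I,\beta}:M_{I+\beta}\to\fu\ot M_I$ be the corresponding component of the inclusion $M^{k+1}\subset\fu\ot M^k$. Let $a(I,\beta)$ be the coefficient of $X_\beta\ot m_I$ in $m_{I+\beta}$.

\begin{lem}\label{square}
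a) The space $\Hom_L(M_J,\fu\ot M_I)$ is zero unless $J=I+\beta$ for some $\beta\in\Add(I)$, and then it is spanned by $\varphi_{I,\beta}$.

b) All $a(I,\beta)$ are non-zero, and for distinct $\beta,\gamma\in\Add(I)$,
\begin{equation}\label{sq}
a(I+\gamma,\beta)\,a(I,\gamma)=-a(I+\beta,\gamma)\,a(I,\beta).
\end{equation}
\end{lem}
\begin{proof}
A non-zero lowest weight vector of $\fu\ot M_I$ has a non-zero component in $\fu\ot m_I$. Hence $\fu\ot M_I$ is multiplicity free, and its lowest weights have the form $\sm I+\xi$ with $\xi\in\Phi$. If $\sm J=\sm I+\xi$, then Lemma~\ref{roots}\,a) gives first $\xi\in J$ and then $I=J-\xi$. So a) follows from b).

On a summand of $\fu\ot\fu$ with lowest weight $\nu$, the map $\hR^2$ acts by $q$ to the power $(\nu,\nu-2\rho)-2(\alpha_x,\alpha_x-2\rho)$. For $\nu=\sm I$ this exponent vanishes by \eqref{kostant}. Therefore $\hR=-1$ on $M^2$.

Let $J=I+\beta+\gamma$, and let $r=\sum r_{\xi\eta}X_\xi\ot X_\eta\in M^2$ be the coefficient of $m_I$ in $m_J\in M^2\ot M^{|I|}$. Equation \eqref{sq} says that $r_{\beta\gamma}=-r_{\gamma\beta}$. If $r_{\xi\eta}\ne0$, then $\sm J-\xi$ is a weight of $M^{|J|-1}$, so $\xi\in J$ by Lemma~\ref{roots}\,a). In particular $r_{\xi\eta}=0$ for $\xi>\gamma$. By \eqref{R} and $(\beta,\gamma)=0$, the coefficient of $X_\beta\ot X_\gamma$ in $\hR r$ is therefore $r_{\gamma\beta}$. Since $\hR r=-r$, this proves \eqref{sq}.

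Finally, let $J$ be any non-empty ideal. As $m_J\ne0$, the first sentence of the proof shows that $a(J-\beta,\beta)\ne0$ for at least one maximal $\beta\in J$. By \eqref{sq} and induction on $|J|$, this then holds for all maximal $\beta$.
\end{proof}

We now fix invariant inner products on the $M_I$. We declare different $M_I$ orthogonal, and the $m_I$ to be unit vectors after scaling them so that
\begin{enumerate}
\item[(N1)] $|a(I,\beta)|$ depends only on $\beta$;
\item[(N2)] $\varphi_{I_\beta-\beta,\beta}$ is an isometry for every $\beta\in\Phi$.
\end{enumerate}
This is done by induction on $|J|$, starting from $m_\emptyset=1$. If $J$ has a single maximal element, then (N2) fixes the scale of $m_J$. Otherwise we impose $|a(J-\beta,\beta)|=|a(I_\beta-\beta,\beta)|$ for one maximal $\beta$, and \eqref{sq} gives the same equation for the others. We call the resulting inner products on the spaces $\Gamma_V(N^k)$ \emph{standard}.

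Define the partial differential $\db_\beta$ on $N_I$ by $\db_\beta f:=(\nabla f)\varphi_{I,\beta}$ if $\beta\in\Add(I)$, and by zero otherwise. Then $\db=\sum_\beta\db_\beta$. The standard adjoint of $\db_\beta$ is given on $N_{I+\beta}$ by $\db_\beta^\dagger g=\nabla^\dagger(g\,\varphi_{I,\beta}^*)$.

\begin{prop}\label{susy}
For all $\beta,\gamma\in\Phi$, we have $\db_\beta\db_\gamma+\db_\gamma\db_\beta=0$. If $\beta\ne\gamma$, then
$$
\db_\beta\db_\gamma^\dagger+\db_\gamma^\dagger\db_\beta=0 .
$$
For distinct $\beta,\gamma\in\Add(I)$, the operator $\db_\gamma^\dagger\db_\beta$ from $N_{I+\gamma}$ to $N_{I+\beta}$ has non-zero symbol.
\end{prop}
\begin{proof}
Clearly $\db_\beta^2=0$. For $\beta\neq\gamma$, the first identity is the component of $\db^2=0$ from $N_I$ to $N_{I+\beta+\gamma}$.

Both terms of the second identity vanish except on modules $N_{I+\gamma}$ with $\beta,\gamma\in\Add(I)$. There they are operators of type $(1,1)$ to $N_{I+\beta}$. Their constant terms vanish by Schur's lemma, and their symbols lie in
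$$
\Hom_L(\fu\ot M_{I+\beta},\,\fu\ot M_{I+\gamma}).
$$
A common summand of these two multiplicity free modules has lowest weight $\sm I+\beta+\eta=\sm I+\gamma+\xi$. Lemma~\ref{roots}\,b) forces $\xi=\beta$ and $\eta=\gamma$, so this space has dimension at most one. It therefore suffices to compare one non-zero coefficient. We take the coefficient of $Y_\gamma X_\beta\ot m_{I+\gamma}$ in the image of $1\ot m_{I+\beta}$.

Since $m_{J+\xi}$ spans its weight space, we have
$$
\varphi^*_{J,\xi}(X_\xi\ot m_J)=\overline{a(J,\xi)}\,m_{J+\xi},\qquad \xi\in\Add(J).
$$
Thus the coefficient for $\db_\gamma^\dagger\db_\beta$ is $\overline{a(I+\beta,\gamma)}\,a(I+\gamma,\beta)$, which is non-zero.

For the other term, write $\varphi_{I,\beta}(m_{I+\beta})=\sum_\xi X_\xi\ot v_\xi$. Then $\db_\beta\db_\gamma^\dagger$ maps $1\ot m_{I+\beta}$ to
$$
\textstyle\sum_{\xi,\eta}X_\xi Y_\eta\ot\varphi^*_{I,\gamma}(X_\eta\ot v_\xi).
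$$
The second factor has the weight of $m_{I+\gamma}$ only if $\xi-\eta=\beta-\gamma$, that is, only if $(\xi,\eta)=(\beta,\gamma)$. The same uniqueness and \eqref{R} give $\hR(X_\beta\ot Y_\gamma)=Y_\gamma\ot X_\beta$. By Lemma~\ref{comm}, the coefficient for $\db_\beta\db_\gamma^\dagger$ is therefore $a(I,\beta)\overline{a(I,\gamma)}$. By \eqref{sq} and (N1), the two coefficients add up to zero.
\end{proof}

Consequently, the \emph{partial Laplacians}
$$
\square_\beta:=\db_\beta\db_\beta^\dagger+\db_\beta^\dagger\db_\beta
$$
commute with all $\db_\gamma$ and $\db_\gamma^\dagger$, and hence with each other. They are non-negative and preserve each $\Gamma_V(N_I)$.

\section{Branching rules and joint eigenvalues}\label{branch}

Set $\Gamma_\lambda:=\bigoplus_I\Gamma_{V(\lambda)}(N_I)$. The dimensions of the summands are classical branching multiplicities. By Weyl's character formula for $\mathfrak l$, they are given in terms of weight multiplicities by
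\begin{equation}\label{mult}
b_\lambda(I):=\dim\Gamma_{V(\lambda)}(N_I)=\sum_{w\in W_L}(-1)^{\ell(w)}\dim V(\lambda)_{\rho+w(\sm I+s\omega-\rho)} .
\end{equation}
Fix a total order $\prec$ on $\Phi$, and put $\epsilon(\beta,S):=(-1)^{|\{\gamma\in S\,:\,\gamma\prec\beta\}|}$.

\begin{prop}\label{cubes}
The space $\Gamma_\lambda$ is an orthogonal sum of subspaces of the following form, called cubes. A cube has a base ideal $I$, a set of directions $A\subset\Add(I)$, and joint eigenvalues $\delta_\beta$ of the $\square_\beta$, which are positive for $\beta\in A$ and zero otherwise. It has an orthonormal basis $f_S\in\Gamma_{V(\lambda)}(N_{I\cup S})$, indexed by the subsets $S\subset A$, such that
\begin{equation}\label{koszul}
\db f_S=\sum_{\beta\in A\setminus S}\epsilon(\beta,S)\sqrt{\delta_\beta}\,f_{S+\beta}.
\end{equation}
\end{prop}
\begin{proof}
Take a joint eigenspace of the $\square_\beta$, and let $A:=\{\beta:\delta_\beta>0\}$. For $\beta\notin A$, both $\db_\beta$ and $\db_\beta^\dagger$ vanish on it. By Proposition~\ref{susy}, the operators $\psi_\beta:=\delta_\beta^{-1/2}\db_\beta$, $\beta\in A$, satisfy the canonical anticommutation relations. The eigenspace is therefore the tensor product of the Fock space $\Lambda(\C^A)$ with the joint kernel of the $\psi_\beta^\dagger$.

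This kernel has an orthonormal basis of vectors $f$, each lying in some $\Gamma_{V(\lambda)}(N_I)$. For each such $f$, let $f_S$ be its image under the ordered product of the $\psi_\beta$, $\beta\in S$. These vectors satisfy \eqref{koszul}. Since $\psi_\beta f\ne0$ for $\beta\in A$, we have $A\subset\Add(I)$.
\end{proof}

We next relate the $\delta_\beta$ to the centre of $U$. Sums over the weights $\mu$ of a finite-dimensional $U$-module $V$ are taken with multiplicities. A partial quantum trace of the double braiding yields a central element $C_V$ which acts on $V(\lambda)$ by
$$
\chi_V(\lambda):=\textstyle\sum_\mu q^{2(\mu,\lambda+\rho)},
$$
see \cite{Ba} and \cite[Chapter 6]{Ja}. By the triangular form of the R-matrix, $C_V$ is a sum of elements of $U^-_{\mu'-\mu}K_{\mu+\mu'}U^+_{\mu-\mu'}$, where $\mu\ge\mu'$ are weights of $V$. The terms with $\mu=\mu'$ add up to $\sum_\mu q^{2(\mu,\rho)}K_{2\mu}$.

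We call $V$ a \emph{two-step module} if $2(\mu,\omega)$ takes exactly two values $p$ and $p+2$ on its weights. Let $V_-$ and $V_+$ be the corresponding families of weights. Such a module exists whenever $\mathfrak g$ is classical: take a spin module for the quadrics and the defining module in all other cases. Set
\begin{equation}\label{tbeta}
z_\pm(I):=\sum_{\mu\in V_\pm}q^{2(\mu,\,w_L\rho+\sm I)},\qquad t_\beta(V):=(q-q^{-1})\big(z_-(\emptyset)-z_-(I_\beta)\big).
\end{equation}
For $\mu\in V_-$ and $\xi\in\Phi$ we have $(\mu,\xi)\le0$, because $\mu-\xi$ is not a weight. Moreover $(\mu,\alpha_x)<0$ for some $\mu\in V_-$. Hence $t_\beta(V)>0$.

\begin{prop}\label{sum}
Let $V$ be a two-step module. The joint eigenvalues of every cube in $\Gamma_\lambda$ satisfy
$$
\textstyle\sum_\beta t_\beta(V)\,\delta_\beta=q^{-ps}\big(\chi_V(\lambda)-\chi_V(s\omega)\big).
$$
\end{prop}
\begin{proof}
A term of $C_V$ with $\mu\in V_+$ and $\mu'\in V_-$ contains each of $E_x$ and $F_x=q^{-2}K_x^{-1}Y_{\alpha_x}$ exactly once, and $K_{\mu+\mu'}\in L_{p+1}$. Therefore
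$$
C_V\in Z_-+Z_++\bu\,\fu\,L_p,\qquad Z_-\in L_p,\quad Z_+\in L_{p+2}.
$$
This decomposition is compatible with $\ad(L)$, so the $Z_\pm$ are central in $L$. Evaluating on a highest weight vector, which has weight $w_L\sm I$, shows that $Z_\pm$ acts on $M_I$ by $z_\pm(I)$. Hence $Z:=q^{-ps}(C_V-\chi_V(s\omega))$ has type $(1,1)$, its symbol is independent of $s$, and its constant term on $N_I$ is
\begin{equation}\label{Zconst}
z_-(I)-z_-(\emptyset)+q^{2s}\big(z_+(I)-z_+(\emptyset)\big).
\end{equation}

We first construct $L$-linear maps $\vartheta_k:\fu\ot M^k\to M^{k+1}$, independent of $s$, such that the operators $Hg:=\nabla^\dagger(g\vartheta_k)$ satisfy $Z=\db H+H\db$. Suppose this holds in degrees less than $k$. On $N^k$, the operator $Z':=Z-\db H$ has type $(1,1)$ and a symbol $T$ independent of $s$. If $k=0$, its constant term $T_0$ vanishes by \eqref{Zconst}, and $T$ takes values in $N^1$. If $k>0$, then $Z'\db=\db(Z-H\db)=0$. By (F3), the components of $Z'\db$ in $\fu\ot N^{k-1}$ and in $\bu\,\fu\,\fu\ot N^{k-1}$ vanish separately. The first gives $T_0=0$. The second shows that $T$ takes values in
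$$
(\fu\ot N^k)\cap(M^2\ot N^{k-1})=N^{k+1}.
$$
In both cases $\vartheta_k:=T$ gives $Z'=H\db$, which completes the induction.

By Lemma~\ref{square}\,a), the only components of $H$ are those from $N_{I+\gamma}$ to $N_I$, and they have the form $t(I,\gamma)\db_\gamma^\dagger$. For distinct $\beta,\gamma\in\Add(I)$, the component of $Z$ from $N_{I+\gamma}$ to $N_{I+\beta}$ is zero. By Proposition~\ref{susy}, this reads
$$
\big(t(I+\beta,\gamma)-t(I,\gamma)\big)\,\db_\gamma^\dagger\db_\beta=0,
$$
and implies $t(I+\beta,\gamma)=t(I,\gamma)$. Every ideal $I$ with $\gamma\in\Add(I)$ arises from $I_\gamma-\gamma$ by such steps. So $t(I,\gamma)=t_\gamma$ depends only on $\gamma$, and $Z=\sum_\gamma t_\gamma\square_\gamma$.

On $N_{I_\beta}$, only the term $t_\beta\db_\beta\db_\beta^\dagger$ of this sum has a constant term. By \eqref{const} and (N2), it equals $t_\beta(-\kappa+q^{2s}T_1)$. Comparing with \eqref{Zconst} for all $s\in\Z$ yields $t_\beta=t_\beta(V)$.
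\end{proof}

\begin{prop}\label{explicit}
For quadrics and for Grassmannians of 2-planes, the joint eigenvalues of a cube in $\Gamma_\lambda$ with base $I$ depend only on $\lambda$ and $I$. They are given as follows.

a) Consider the quadric of dimension $n\ge3$, so that $\mathfrak g=\mathfrak{so}(n+2)$. Let $y_j$ be the standard orthonormal coordinates of $\lambda+\rho$, write $\{y\}:=q^y+q^{-y}$, and set
$$
\chi(\lambda):=\prod_j\{y_j\},\qquad
\delta^{(k)}:=q^{n+s}\,\frac{\{\frac n2\}\{\frac n2-k\}}{[k]\,\chi(0)}\cdot\frac{\chi(\lambda)-\chi(s\omega)}{(q-q^{-1})^2}.
$$
If $\Add(I)=\{\beta\}$, then $\delta_\beta=\delta^{(k)}$ with $k=|I_\beta|$. The only other case with $I\ne\Phi$ is that $n$ is even, $|I|=\frac n2-1$ and $\Add(I)=\{\beta_+,\beta_-\}$. Here the highest weight of $M_{I+\beta_\pm}$ has last coordinate $\pm1$, and
$$
\delta_{\beta_\pm}=\frac12\left(\delta^{(n/2)}\pm\frac{q^{n+s}\prod_j(q^{y_j}-q^{-y_j})}{(q-q^{-1})\prod_{j=1}^{n/2}(q^j-q^{-j})}\right).
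$$

b) Consider the Grassmannian of 2-planes in $\C^N$, $N\geq4$. Let $\varepsilon_1,\dots,\varepsilon_N$ be the weights of $\C^N$. Write $\beta_{ij}:=\varepsilon_{3-i}-\varepsilon_{2+j}$ for $1\le i\le2$ and $1\le j\le N-2$, and set
$$
e_\pm:=\frac{q^{N+s\pm s(4/N-1)}}{(q-q^{-1})^2}\sum_{k=1}^N\big(q^{\pm2(\varepsilon_k,\lambda+\rho)}-q^{\pm2(\varepsilon_k,s\omega+\rho)}\big).
$$
If $\Add(I)=\{\beta_{ij}\}$, then $\delta_{\beta_{ij}}=q^{i-j}e_+/([i][j])$. If $\Add(I)=\{\beta,\gamma\}$ with $\beta=\beta_{1,a+1}$ and $\gamma=\beta_{2,b+1}$, then $a>b$ and
$$
\delta_\beta=\frac{q^{1-b}e_+-q^{b-1}e_-}{(q-q^{-1})[a-b+1][a+1]},\qquad
\delta_\gamma=\frac{q^{a}e_--q^{-a}e_+}{(q-q^{-1})[a-b+1][2][b+1]}.
$$
\end{prop}
\begin{proof}
a) The poset $\Phi$ is a chain, except for one incomparable pair $\beta_\pm$ when $n$ is even. Let $V$ be the spin module, or the sum of the half-spin modules. Then $p=-1$ and $\chi_V=\chi$.

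Let $|J|=k$, and let $y_j'$ be the coordinates of $w_L\sm J+\rho$. Then $y'_1=\frac n2+k$, and $|y'_2|,|y'_3|,\dots$ are the coordinates $\frac n2,\frac n2-1,\dots$ of $\rho$ with $|\frac n2-k|$ omitted. Hence $z_-(J)=q^{-n/2-k}\chi(0)/\{\frac n2-k\}$, and \eqref{tbeta} gives
$$
t_\beta(V)=(q-q^{-1})^2q^{-n}\frac{[k]\,\chi(0)}{\{\frac n2\}\{\frac n2-k\}},\qquad k=|I_\beta|.
$$
By Proposition~\ref{sum}, this determines $\delta_\beta$ in the first case and $\delta_{\beta_+}+\delta_{\beta_-}$ in the second.

For even $n$, subtract the equations for the two half-spin modules. The difference of the $\chi_V(\lambda)$ is $\prod_j(q^{y_j}-q^{-y_j})$, which vanishes at $\lambda=s\omega$. The difference of the $z_-(J)$ is $-q^{-y'_1}\prod_{j\ge2}(q^{y'_j}-q^{-y'_j})$. It equals $\mp q^{-n}\prod_{j=1}^{n/2}(q^j-q^{-j})$ for $J=I_{\beta_\pm}$ and is zero for all other $J$. This determines $\delta_{\beta_+}-\delta_{\beta_-}$.

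b) For $V=\C^N$, we have $p=-4/N$, and $V_-$ consists of the weights $\varepsilon_{2+l}$. We have $(\varepsilon_{2+l},w_L\rho)=l-\frac{N+1}2$, while $(\varepsilon_{2+l},\sm{I_{\beta_{ij}}})$ equals $-i$ for $l\le j$ and 0 otherwise. Thus
$$
t_{\beta_{ij}}(V)=(q-q^{-1})^2q^{j-i-N}[i][j].
$$
For the dual module, $p=4/N-2$, and the same computation gives this formula with $i$ and $j$ interchanged. Proposition~\ref{sum} now reads $\sum q^{\pm(j-i)}[i][j]\,\delta_{\beta_{ij}}=e_\pm$. Solving these two equations gives the result.
\end{proof}

In these cases let $A_\lambda(I)$ be the set of $\beta\in\Add(I)$ for which the formulas give $\delta_\beta>0$, and let $n_\lambda(I)$ be the number of cubes in $\Gamma_\lambda$ with base $I$. Counting the basis vectors of Proposition~\ref{cubes} that lie in $\Gamma_{V(\lambda)}(N_J)$, we obtain
\begin{equation}\label{count}
n_\lambda(J)=b_\lambda(J)-\sum_{I\,:\ I\subsetneq J\subset I\cup A_\lambda(I)}n_\lambda(I).
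\end{equation}
Together with \eqref{mult}, this determines all $n_\lambda(J)$.

All the numbers in Proposition~\ref{explicit} lie in a field $\Q(q^{1/m})$. The next result shows that this property fails on other spaces, already in rank two.

\begin{prop}\label{irr}
Let $\mathfrak g=\mathfrak{so}(10)$ and $\mathfrak l=\mathfrak{gl}(5)$, and let $q$ be transcendental. For some $s$ and $\lambda$, there is a joint eigenvalue $\delta_\beta$ that lies in none of the fields $\Q(q^{1/m})$.
\end{prop}
\begin{proof}
Here $\fu$ is the module $\Lambda^2\C^5$, and $M^2$ is irreducible. The module $M^3$ has two summands, with highest weights $(3,1,1,1,0)$ and $(2,2,2,0,0)$. The second is $M_{I_\beta}$ for some $\beta$. By (N2), $\square_\beta$ acts on $N^2$ with no constant term, and its symbol is the projection onto this summand. Its characteristic polynomial on $\Gamma_{V(\lambda)}(N^2)$ therefore has coefficients in some $\Q(q^{1/m})$, is regular at $q=1$, and specializes to that of the classical operator. If its roots lay in such a field, the classical eigenvalues would be rational. So we may put $q=1$.

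Let $\nu=(4,3,2,2,1)$ and $\lambda=\nu+s\omega$ with $s\ge4$. Then $V(\lambda)$ agrees with the parabolic Verma module down to depth 4 in the grading by $\omega$. Projecting onto its top layer identifies $\Gamma_{V(\lambda)}(N^2)$ with the dual of the space of highest weight vectors of weight $\nu$ in $S^4\fu\ot\Lambda^2\fu$. We view these vectors as polynomial 2-forms in skew-symmetric variables $z_{ij}$.

Since $[X_\xi,Y_\eta]$ acts on $\C_s$ by $s\delta_{\xi\eta}$, the operator $\square_\beta$ becomes $sA_0+A_1$ with rational matrices $A_0,A_1$. Here $A_0$ is a non-zero rational multiple of $\iota P\dd$, where $\dd$ is the de Rham differential, $P$ projects $\Lambda^3\fu$ onto $M_{I_\beta}$, and $\iota$ is contraction with the Euler field. Suppose that $sA_0+A_1$ had only rational eigenvalues for all large $s$. Their denominators would be bounded. By the Puiseux expansion at infinity, each eigenvalue of $A_0$ is the limit of $\delta(s+1)-\delta(s)$ for an eigenvalue branch $\delta(s)$, so it would be rational too. It remains to find an irrational eigenvalue of $\iota P\dd$.

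Put $\theta_{ij}:=\dd z_{ij}$, let $\Pf_{ijkl}$ denote the Pfaffians of $z$, and set
\begin{gather*}
g:=z_{12}\Pf_{1234},\qquad \sigma_1:=\dd\log z_{12},\qquad \sigma_2:=\dd\log(\Pf_{1234}/z_{12}),\\
\alpha:=\Pf_{1234}\theta_{15}-\Pf_{1235}\theta_{14}+\Pf_{1245}\theta_{13}-\Pf_{1345}\theta_{12}.
\end{gather*}
The forms $g\sigma_1\alpha$, $g\sigma_2\alpha$ and $\dd(g\alpha)$ are polynomial highest weight vectors of weight $\nu$. Such a form is determined by its value at the point with $z_{12}=z_{34}=1$ and all other coordinates zero, since the Borel orbit of this point is dense. At this point $g=1$, $\sigma_1=\theta_{12}$, $\sigma_2=\theta_{34}$ and $\alpha=\theta_{15}$. With $\pi:=\theta_{13}\theta_{45}-\theta_{14}\theta_{35}$, we find there
\begin{gather*}
\dd(g\alpha)=4\sigma_1\alpha+2\sigma_2\alpha-\pi,\\
\dd(g\sigma_1\alpha)=-2\sigma_1\sigma_2\alpha+\sigma_1\pi,\qquad \dd(g\sigma_2\alpha)=4\sigma_1\sigma_2\alpha+\sigma_2\pi .
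\end{gather*}

The vector $\sigma_2\pi$ is invariant under the $\mathfrak{sl}(2)$ acting on the indices $3,4$. The weight space of $\ker P$ of the same weight is a line in a three-dimensional representation of this $\mathfrak{sl}(2)$. Hence $P(\sigma_2\pi)=\sigma_2\pi$.

The weight space $(2,1,1,1,1)$ of $\Lambda^3\fu$ has the orthonormal basis
$$
v_{ab}=v_{ba}:=\mathrm{sgn}(abcd)\,\theta_{1a}\theta_{1b}\theta_{cd},\qquad \{a,b,c,d\}=\{2,3,4,5\}.
$$
Its intersection with $\ker P$ is spanned by the four sums $v_{ab}+v_{bc}+v_{ca}$, obtained by lowering $\theta_{1a}\theta_{1b}\theta_{1c}$. So $Pv_{ab}$ has coefficient $\frac13$ at $v_{ab}$ and $v_{cd}$, and $-\frac16$ at the other four vectors. Now $\sigma_1\sigma_2\alpha=-v_{25}$ and $\sigma_1\pi=v_{23}+v_{24}$, while $\iota$ kills $v_{34}$, $v_{35}$ and $v_{45}$ at our point. It follows that
$$
\iota P(\sigma_1\sigma_2\alpha)=\iota P(\sigma_1\pi)=\tfrac13(\sigma_2\alpha-\sigma_1\alpha)+\tfrac16\pi,\qquad \iota P(\sigma_2\pi)=\pi .
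$$
Thus $\iota P\dd$ kills $\dd(g\alpha)$, and modulo this form it acts on $g\sigma_1\alpha$ and $g\sigma_2\alpha$ by the matrix $\frac13\left(\begin{smallmatrix}-1&16\\-2&14\end{smallmatrix}\right)$. Its eigenvalues are $(13\pm\sqrt{97})/6$.
\end{proof}

\section{Dolbeault--Dirac operator}\label{dirac}

The Haar state $h$ defines the inner product $h(a^*b)$ on $\cO_q(G)$, for which the left regular action is a $*$-representation. This gives the standard inner product on $\Omega_s^{(0,\bullet)}$. For any family $c=(c_I)$ of positive numbers, set
\begin{equation}\label{ip}
\langle f,g\rangle_c:=\textstyle\sum_Ic_I\,\langle f|_{N_I},\,g|_{N_I}\rangle .
\end{equation}
These are the \emph{invariant inner products}. By Schur's lemma, every inner product obtained from $h$ and an inner product on the fibre has this form. In particular, this includes all the choices made in \cite{DOW}.

Let $\hH$ be the completion of $\Omega_s^{(0,\bullet)}$ for \eqref{ip}, let $\db^{\dagger_c}$ be the adjoint of $\db$, and let $D$ be the closure of $\db+\db^{\dagger_c}$. The decomposition \eqref{PW} is orthogonal, and $D$ acts only on the factors $\Gamma_\lambda$.

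\begin{lem}\label{block}
For every $c$, the cubes of Proposition~\ref{cubes} are mutually orthogonal and invariant under $D$. In the orthonormal basis $c_{I\cup S}^{-1/2}f_S$ of a cube, the only non-zero entries of $D$ are
\begin{equation}\label{matrix}
D_{S+\beta,\,S}=D_{S,\,S+\beta}=\epsilon(\beta,S)\sqrt{\delta_\beta\,c_{(I\cup S)+\beta}/c_{I\cup S}},\qquad \beta\in A\setminus S .
\end{equation}
If $A=\emptyset$, then $D=0$. If $A=\{\beta\}$, the eigenvalues of $D$ are
\begin{equation}\label{one}
\pm\sqrt{\delta_\beta\,c_{I+\beta}/c_I}.
\end{equation}
If $A=\{\beta,\gamma\}$, they are
\begin{equation}\label{two}
\pm\sqrt{\frac{c_{I+\beta}}{c_I}\,\delta_\beta+\frac{c_{I+\gamma}}{c_I}\,\delta_\gamma},\qquad
\pm\sqrt{\frac{c_{I+\beta+\gamma}}{c_{I+\gamma}}\,\delta_\beta+\frac{c_{I+\beta+\gamma}}{c_{I+\beta}}\,\delta_\gamma}.
\end{equation}
On every cube, $D^2\ge(\min c/\max c)\sum_\beta\delta_\beta$.
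\end{lem}
\begin{proof}
Each $f_S$ lies in a single summand of $\Gamma_\lambda$. Hence these vectors remain orthogonal for \eqref{ip}, and \eqref{matrix} follows from \eqref{koszul}.

If $A\ne\emptyset$, the complex \eqref{koszul} is exact. The eigenvalues of $D$ are then the non-zero singular values of $\db$ and their negatives. For $|A|\le2$, each differential has rank one, and its singular value is the Euclidean norm of its entries. This gives \eqref{one} and \eqref{two}.

For $c=1$, we have $D^2=\sum_\beta\square_\beta$, so all non-zero singular values of $\db$ have square $\sum_\beta\delta_\beta$. By the min-max principle, passing to a general $c$ changes these squares by a factor of at most $\max c/\min c$.
\end{proof}

\begin{cor}\label{spec}
Consider a quantum quadric or a quantum Grassmannian of 2-planes, with any $s\in\Z$ and any invariant inner product. The eigenvalues of $D$ are obtained by letting $\lambda$ run over the dominant weights and $I$ over the ideals. According as $A_\lambda(I)$ has zero, one or two elements, the pair $(\lambda,I)$ contributes the eigenvalue $0$, the eigenvalues \eqref{one}, or the eigenvalues \eqref{two}, with $\delta_\beta$ from Proposition~\ref{explicit}. Each is contributed with multiplicity $n_\lambda(I)\dim V(\lambda)$, where $n_\lambda(I)$ is given by \eqref{count}.
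\end{cor}
\begin{proof}
Combine \eqref{PW}, Propositions~\ref{cubes} and~\ref{explicit}, and Lemma~\ref{block}.
\end{proof}

The algebra $B$ acts on $\hH$ by $(bf)(v):=b\,f(v)$. Let $\tau$ be the grading by the parity of the degree. Let $\pi_R$ be the right regular $*$-representation of $U$ on $\cO_q(G)$, applied to the values of forms. We use the terms equivariant and $0^+$-summable as in \cite{DOW}. In particular, the latter means that $(1+|D|)^{-t}$ is of trace class for all $t>0$.

\begin{thm}\label{main}
Let $B$ be any irreducible quantum flag manifold, let $s\in\Z$, and let $c$ be any invariant inner product. Then $D$ is self-adjoint, commutes with $\pi_R$, anticommutes with $\tau$, and has bounded commutators with $B$. Moreover, the following hold.

a) $D$ is the orthogonal sum of the matrices \eqref{matrix}, where each cube of $\Gamma_\lambda$ is repeated $\dim V(\lambda)$ times. These matrices have size at most $2^r$, where $r$ is the rank of the symmetric space. Neither the underlying subspaces nor the numbers $\delta_\beta$ depend on $c$.

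b) If $\mathfrak g$ is classical, then $(B,\hH,D,\tau)$ is a $U^{\mathrm{cop}}$-equivariant, even, $0^+$-summable spectral triple.

c) If $B$ is a quantum quadric or a quantum Grassmannian of 2-planes, then the spectrum of $D$ and all multiplicities are given by Corollary~\ref{spec}.
\end{thm}
\begin{proof}
Part a) follows from \eqref{PW}, Proposition~\ref{cubes} and Lemmas~\ref{roots} and~\ref{block}. Being the closure of an orthogonal sum of symmetric matrices, $D$ is self-adjoint. It is odd, and it commutes with $\pi_R$ because $\pi_R$ acts only on the factors $V(\lambda)^*$.

Left multiplication by an element of $\cO_q(G)$ is bounded for the Haar inner product, and $\cO_q(G)$ is a domain. So the action of $B$ is a bounded, faithful and even $*$-representation. It is $U^{\mathrm{cop}}$-equivariant because $\cO_q(G)$ is a right $U$-module algebra.

The form of $\Delta(E_x)$ implies that $\Delta(X)\in X\ot1+L\ot\fu$ for all $X\in\fu$. As $b\in B$ is $L$-invariant, this gives $X(ba)=X(b)\,a+b\,X(a)$ for $a\in\cO_q(G)$. Hence
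$$
\textstyle([\db,b]f)\big(\sum_\xi X_\xi\ot v_\xi\big)=\sum_\xi X_\xi(b)\,f(v_\xi),
$$
so $[\db,b]$ is bounded. The commutator $[\db^{\dagger_c},b]$ is a restriction of the adjoint of $-[\db,b^*]$, so it is bounded too.

For b), choose a two-step module $V$. By Lemma~\ref{block}, Proposition~\ref{sum} and the positivity of the $t_\beta(V)$, there is $C>0$ such that
$$
D^2\ge C\big(\chi_V(\lambda)-\chi_V(s\omega)\big)\qquad\text{on }\Gamma_\lambda .
$$
The weights of $V$ span the weight space and add up to zero. Therefore $\chi_V(\lambda)\ge q^{a|\lambda|}$ for some $a>0$. Since $\dim V(\lambda)\cdot\dim\Gamma_\lambda$ grows polynomially in $\lambda$, the operator $(1+|D|)^{-t}$ is of trace class for all $t>0$. In particular, $D$ has compact resolvent. Its spectrum then consists of its eigenvalues, and c) follows from Corollary~\ref{spec}.
\end{proof}

\begin{rem}
For the three-dimensional quadric and $s=0$, the poset $\Phi$ is a chain, so the non-zero eigenvalues are all of the form \eqref{one}. The quotient $(\chi(\lambda)-\chi(0))/(q-q^{-1})^2$ equals
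\begin{align*}
&[m+l+2][m+l]+[m+1][m] &&\text{for }\lambda=2m\,\omega_1+2l\,\omega_2,\\
&[m+l+2][m+l+1]+[m+2][m] &&\text{for }\lambda=(2m+1)\,\omega_1+2l\,\omega_2 .
\end{align*}
Up to one normalizing constant in each degree, these are the eigenvalues of $D^2$ derived in \cite{DOW}. (For the eigenvalues on functions, the statement there has $[l+1][l]$ as its second term, while its proof gives the term displayed here.)
\end{rem}

\end{document}
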